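# Causal localization in real projections: admissible regions and optimal approximate additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the localization observables of Lechner and de Oliveira, which take values in the real projections of a complex Hilbert space. Contrary to their existence theorem, no positive energy representation admits such an observable on all Borel sets. On the algebra of regions with polar boundary, one exists if and only if the translations have no invariant vector and extend to the Poincaré group. For a massive scalar particle, this is the largest algebra on which the Brunetti-Guido-Longo map is additive. We also bring their Gleason and cluster theorems into optimal form. In infinite dimensions, every finitely additive function on the real projections is zero. The cluster bound $e^{-m\delta}$ is replaced by the best possible constant, which is asymptotic to $\sqrt{2/(\pi m\delta)}\,e^{-m\delta}$, and sharp bounds are obtained for any finite or infinite number of subspaces.

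## 1 Introduction

A sharp position observable assigns a projection to each Borel set of space, in an additive and covariant way. For a relativistic particle of positive energy, no such assignment has finite speed of propagation [Heg74, Mal96]. Lechner and de Oliveira [LO26] proposed to avoid this conclusion by working in the lattice $\mathcal P_{\mathbb R}(\mathcal H)$ of closed real subspaces of the Hilbert space $\mathcal H$, with symplectic orthogonality in place of orthogonality.

Their proposal rests on three theorems. The first states that the modular localization map of Brunetti, Guido and Longo (BGL) [BGL02] is a $\sigma$-additive causal observable, defined in particular on all Borel sets of space [LO26, Thm. 4.3]. The second excludes $\sigma$-additive probability measures on $\mathcal P_{\mathbb R}(\mathcal H)$ for separable infinite-dimensional $\mathcal H$ [LO26, Thm. 5.3]. The third, based on Fredenhagen's cluster theorem [Fre85], bounds the failure of additivity for two regions at distance $\delta$ by $e^{-m\delta}$, where $m$ is the mass gap [LO26, Thm. 5.6]. The proposal is referred to in [Mor26, CLL26], but we know of no later correction or strengthening of these results. In this article we ask how far each of them holds.

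The first has to be corrected. After fixing definitions in Section 2, we show in Section 3 that Malament's conclusion persists for real projections: a causal observable on the Borel sets, even a finitely additive one, vanishes on all bounded sets (Theorem 3.1). The obstruction is a single open set built from the gaps of the Cantor set.

In contrast to the complex case, this obstruction disappears for less irregular regions. In Section 4 we consider the algebra $\mathcal R(\mathbb R^d)$ of sets whose boundary supports no non-zero distribution of Sobolev class $-\frac12$. We characterize the representations admitting a causal observable on it (Theorem 4.3). For a massive scalar particle, $\mathcal R(\mathbb R^d)$ is the exact domain of additivity of the BGL map (Theorem 4.4). For integer spin $s\ge2$, this map is not additive even for the two halves of a cube (Proposition 4.5).

Section 5 concerns probabilities. We remove separability, $\sigma$-additivity, monotonicity and positivity from the Gleason theorem (Theorem 5.1). We then show that the optimal form of the cluster theorem is

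$$\|E_1+E_2-E_1\vee E_2\|\le L(m\delta),\qquad L(a)\sim\sqrt{\frac{2}{\pi a}}\;e^{-a}\quad(a\to\infty),$$

where $L$ is the error in an approximation problem solved by Eremenko and Yuditskii [EY07]. We also find the optimal constants for $n$ subspaces, and they stay bounded as $n\to\infty$ (Theorem 5.2). Approximate additivity therefore holds for countably many regions at once, with a small relative error.

The picture proposed in [LO26] thus survives for scalar particles once the regions are restricted. We leave two questions open: the domain of additivity of the BGL map for spin one, and the best cluster constant within a fixed particle model. For the scalar particle we determine the latter asymptotically up to a factor two.

## 2 Localization observables on algebras of regions

**2.1 Basic definitions.** We identify a closed real subspace $H\subset\mathcal H$ with its real orthogonal projection $E_H$. We write $H\vee K$ for the closed real span, and

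$$H'=\{\psi\in\mathcal H:\operatorname{Im}\langle\psi,h\rangle=0\ \ \forall h\in H\}$$

for the symplectic complement. Two subspaces are *separated* if $H\subset K'$.

A *positive energy representation* of $\mathbb R^{d+1}$, $d\ge1$, is a strongly continuous unitary representation $U(x)=e^{i(x_0P_0-\mathbf x\mathbf P)}$ with spectrum in the closed forward light cone $\overline{V^+}$. Fourier transforms are unitary, with kernel $(2\pi)^{-d/2}e^{-i\mathbf p\mathbf x}$. The facts about standard subspaces that we use are listed in Appendix A.

**Definition 2.1.** Let $U$ be a positive energy representation, and $\mathcal A$ a translation invariant Boolean algebra of Borel sets in $\mathbb R^d$ containing all half spaces. A *causal localization observable* on $\mathcal A$ is a map $H:\mathcal A\to\mathcal P_{\mathbb R}(\mathcal H)$ such that

- (L1) $H(\emptyset)=0$ and $H(\mathbb R^d)=\mathcal H$,
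- (L2) $H(\bigcup_nA_n)=\bigvee_nH(A_n)$ for countable disjoint families in $\mathcal A$ with union in $\mathcal A$,
- (L3) $U(0,\mathbf a)H(A)=H(A+\mathbf a)$,
- (L4) $U(t,\mathbf 0)H(A)\subset H(B)'$ whenever $A\cap B=\emptyset$ and $|t|\le d(A,B)$.

We call $H$ *finitely additive* if (L2) is required only for finite families.

Finite additivity already implies that $H$ is monotone and that $H(A\cup B)=H(A)\vee H(B)$ for all $A,B\in\mathcal A$.

The translationally covariant causal spatial observables of [LO26, Defs. 3.4, 3.6] satisfy (L1)–(L4) on the Borel algebra $\mathcal B(\mathbb R^d)$. So does $A\mapsto F(\mathrm c(A))$ for each of their translationally covariant spacetime observables $F$ [LO26, Prop. 3.8 a)]. Here $\mathrm c(A)$ is the causal completion of $\{0\}\times A$, two points counting as causally separated if they are distinct and not timelike.

**2.2 Wedge subspaces.** For a unit vector $\mathbf y\in\mathbb R^d$, put

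$$A(\mathbf y)=\{\mathbf x:\mathbf x\mathbf y\ge0\},\qquad W(\mathbf y)=\{x:\mathbf x\mathbf y\ge|x_0|\},\qquad K(\mathbf y)=\bigvee_{x\in W(\mathbf y)}U(x)H(A(\mathbf y)).$$

In [LO26, Prop. 3.13], Borchers' theorem is applied to $H(A(\mathbf y))$ under a stronger causality assumption. Passing to $K(\mathbf y)$ makes that assumption unnecessary.

**Lemma 2.2.** *Let $H$ be a finitely additive causal localization observable, and $K=K(\mathbf y)$.*

*a) $H(A(\mathbf y))\subset K$, $H(A(-\mathbf y))\subset K'$, and $U(x)K\subset K$ for $x\in W(\mathbf y)$.*

*b) If $H$ is $\sigma$-additive, then $K$ is standard.*

*Proof.* a) The first inclusion is clear, and the last holds because $W(\mathbf y)$ is a semigroup. For $x\in W(\mathbf y)$ and $\varepsilon>0$, the sets $A(\mathbf y)+\mathbf x$ and $A(-\mathbf y)-\varepsilon\mathbf y$ have distance greater than $|x_0|$. Thus $U(0,-\varepsilon\mathbf y)H(A(-\mathbf y))\subset K'$, and we let $\varepsilon\to0$.

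b) By (A3), the closed complex span of $K$ is invariant under $U$. It therefore contains $H(A)$ for all bounded $A$, and equals $\mathcal H$ by $\sigma$-additivity. Part a) gives $K(-\mathbf y)\subset K'$, so $K'$ is cyclic as well. ∎

## 3 No localization observables on the Borel sets

Let $G_n\subset[0,1]$ be the union of the $2^{n-1}$ open intervals of length $3^{-n}$ removed in step $n$ of the construction of the Cantor set. The sets $\Gamma_n=G_n\cup(G_n+1)$ are pairwise disjoint. We put

$$Z=\bigcup_{n\text{ even}}\Gamma_n .$$

**Theorem 3.1.** *Let $H$ be a finitely additive causal localization observable on an algebra containing the open set $Z\times\mathbb R^{d-1}$. Then $H(A)=0$ for all bounded $A$.*

*In particular, if $\mathcal H\neq0$, there is no causal localization observable on $\mathcal B(\mathbb R^d)$, and no translationally covariant spacetime localization observable in $\mathcal P_{\mathbb R}(\mathcal H)$ in the sense of [LO26].*

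This contradicts [LO26, Thm. 4.3]. The proof given there asserts that a convex causally complete subset of the join of a separated family lies in a single member of the family. That step fails for the causal completions of two adjacent regions.

We will construct a non-zero vector that is separated from the subspaces of both $Z\times\mathbb R^{d-1}$ and its complement. Let $X$ be the space of real, compactly supported $F\in L^2(\mathbb R)$ with

$$\|F\|_X^2:=\int|p|\,|\hat F(p)|^2\,dp<\infty .$$

The next lemma uses the normal form of a standard subspace with half-sided translations, familiar from [LW11, LL15].

**Lemma 3.2.** *Let $U$ be a positive energy representation of $\mathbb R^2$, and let $K\in\mathcal P_{\mathbb R}(\mathcal H)$ satisfy $U(x)K\subset K$ for $x_1\ge|x_0|$. Suppose that $K$ is not invariant under all $U(x)$. Then there is an injective real linear contraction $\Phi:X\to\mathcal H$ such that, for all $a\in\mathbb R$,*

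$$\operatorname{supp}F\subset[a,\infty)\Rightarrow\Phi(F)\in U(0,a)K,\qquad \operatorname{supp}F\subset(-\infty,a]\Rightarrow\Phi(F)\in U(0,a)K'.$$

*Proof.* By (A3), the complex subspaces $K\cap iK$ and $\overline{K+iK}$ are invariant under $U$. We have $K=(K\cap iK)\oplus K_s$, where $K_s$ is standard in $\overline{K+iK}\ominus(K\cap iK)$. Restricting to this space, we may assume that $K$ is standard and $U$ is non-trivial.

Let $\Delta,J$ be the modular data of $K$, and $P_\pm=\frac12(P_0\pm P_1)\ge0$. By (A2),

$$\Delta^{it}P_\pm\Delta^{-it}=e^{\pm2\pi t}P_\pm,\qquad JP_\pm J=P_\pm .$$

We restrict further to a non-zero subspace invariant under $U$, $\Delta^{it}$ and $J$, and define operators $\Theta,M_\pm$ on it.

- If $M=(P_+P_-)^{1/2}\ne0$, take a non-zero spectral subspace of $M$ for a compact interval in $(0,\infty)$. Put $M_\pm=M$ and $\Theta=\frac12\log(P_+/P_-)$.
- If $M=0$ and $P_+\neq0$, take $(\ker P_+)^\perp$. Put $M_+=1$, $M_-=0$ and $\Theta=\log P_+$.
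- If $P_+=0$, take $(\ker P_-)^\perp$. Put $M_+=0$, $M_-=1$ and $\Theta=-\log P_-$.

In each case $P_\pm=M_\pm e^{\pm\Theta}$, $J\Theta J=\Theta$ and $\Delta^{it}\Theta\Delta^{-it}=\Theta+2\pi t$. The bounded operators $M_\pm$ commute with $\Theta$, $\Delta^{it}$ and $J$.

By the Stone-von Neumann theorem, our subspace is of the form $L^2(\mathbb R,d\theta;\mathcal K)$, with $\Theta$ multiplication by $\theta$ and $(\Delta^{it}\psi)(\theta)=\psi(\theta+2\pi t)$. Operators commuting with this pair act on $\mathcal K$ only. This applies to $M_\pm$, and to the product of $J$ with a pointwise conjugation. Hence $(J\psi)(\theta)=J_0\psi(\theta)$ for a conjugation $J_0$ of $\mathcal K$ commuting with $M_\pm$.

Fix a unit vector $v=J_0v$ and define

$$\Phi(F)(\theta)=G(p(\theta))v,\qquad G(z)=iz\hat F(z),\qquad p(\theta)=M_+e^\theta-M_-e^{-\theta}.$$

On the joint spectrum of $M_\pm$, we have $dp/d\theta>0$ and $dp/d\theta\ge|p|$. A change of variables gives $\|\Phi(F)\|\le\|F\|_X$. As $G$ is entire, $\Phi$ is injective. Since $P_1$ acts as $p(\theta)$, the map $\Phi$ intertwines translation by $a$ with $U(0,a)$. By translation and mollification, it remains to treat $a=0$ and smooth $F$ supported in an open half line.

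Let $F\in C_c^\infty((0,\infty))$ be real. Then $|G(z)|\le C|z|/(1+|z|^2)$ for $\operatorname{Im}z\le0$. For $0\le\lambda\le\pi$,

$$\operatorname{Im}p(\theta-i\lambda)=-(M_+e^\theta+M_-e^{-\theta})\sin\lambda\le0 .$$

So the entire function $\Phi(F)$ satisfies $\|\Phi(F)(\theta-i\lambda)\|\le C'e^{-|\theta|}$ on this strip. It therefore lies in the domain of $\Delta^{1/2}$, and

$$(\Delta^{1/2}\Phi(F))(\theta)=\Phi(F)(\theta-i\pi)=G(-p(\theta))v=J_0\Phi(F)(\theta),$$

because $F$ is real. By (A1), $\Phi(F)\in K$. For support in $(-\infty,0)$, the same argument with the upper strip and $\Delta^{-1/2}$ gives $\Phi(F)\in K'$. ∎

**Lemma 3.3.** *There are Lipschitz functions $F_n\in X$, converging in $X$ to some $F\ne0$, such that $F_n$ is constant on each component of $\mathbb R\setminus\Gamma_n$.*

*Proof.* Let $c_n$ be the distribution function of the uniform probability measure on $G_n$, and $c$ that of the Cantor measure. Put $F_n(x)=c_n(x)-c_n(x-1)$ and $F(x)=c(x)-c(x-1)$. These functions are supported in $[0,2]$, and $F\neq0$.

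Both measures give mass $2^{1-n}$ to each interval left after $n-1$ steps, so $\|c_n-c\|_\infty\le2^{1-n}$. Also $\|c_n'\|_2^2=3^n2^{1-n}$. For $u=F_{n+1}-F_n$ we obtain

$$\|u\|_X^2\le\|u\|_2\|u'\|_2\le C\,2^{-n}(3/2)^{n/2}=C\,(3/8)^{n/2}.$$

Thus $(F_n)$ is Cauchy in $X$. As $\hat F_n\to\hat F$ pointwise, $F\in X$ and $F_n\to F$. ∎

*Proof of Theorem 3.1.* For $I\subset\mathbb R$, write $H(I)$ for $H(I\times\mathbb R^{d-1})$. Let $K=K(\mathbf e_1)$ and $K_a=U(0,a\mathbf e_1)K$. By Lemma 2.2,

$$H([a,\infty))\subset K_a,\qquad H((-\infty,a])\subset K_a' . \tag{3.1}$$

Suppose that $K$ is not invariant under the translations in the $(x_0,x_1)$-plane, and take $\Phi$ from Lemma 3.2. We claim that $\Phi(f)\in H(I)'$ whenever a Lipschitz function $f\in X$ is constant on a closed interval $I$. If $I$ is a half line, the constant is zero and the claim follows from (3.1).

Let $I=[a,b]$ and $f|_I=\gamma$. Choose a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\chi_R(x)=\chi(x/R)$. For large $R$, the function $f-\gamma\chi_R$ is a sum of two elements of $X$ supported in $(-\infty,a]$ and $[b,\infty)$. Hence

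$$\Phi(f)-\gamma\,\Phi(\chi_R)\in K_a'+K_b\subset H(I)'.$$

The norm $\|\chi_R\|_X$ does not depend on $R$, while $|p|^{1/2}\hat\chi_R$ concentrates at $p=0$. So $\chi_R\to0$ weakly as $R\to\infty$, and the claim follows because $H(I)'$ is weakly closed.

The set $\mathbb R\setminus\Gamma_n$ is a finite union of closed intervals. By the claim and finite additivity, $\Phi(F_n)\in H(\mathbb R\setminus\Gamma_n)'$. This set contains $Z$ for odd $n$, and $Z^c$ for even $n$. Passing to the limit along both subsequences gives

$$0\neq\Phi(F)\in H(Z)'\cap H(Z^c)'=\mathcal H'=0,$$

a contradiction.

Hence $K_a=K$ for all $a$. For a bounded interval $I$, (3.1) now yields

$$H(I)\subset K\cap K'\subset H((-\infty,0])'\cap H([0,\infty))'=0 .$$

This proves the first statement. The second follows by partitioning $\mathbb R^d$ into countably many cubes. ∎

## 4 Localization in regions with polar boundary

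**4.1 Polar sets.** Let $\mathsf H^s$ be the real Sobolev space of order $s$ on $\mathbb R^d$. Test functions are real from now on. For open $G$, let $\mathsf H^s(G)$ be the closure of $C_c^\infty(G)$ in $\mathsf H^s$.

**Definition 4.1.** A closed set is *polar* if it contains the support of no non-zero element of $\mathsf H^{-1/2}$. We write $\mathcal R(\mathbb R^d)$ for the family of Borel sets with polar boundary.

Polar sets are called $(-\frac12)$-null in [HM17, CHM17]. Boundaries of Lipschitz open sets are polar [CHM17, Lemma 3.10]. The next lemma is standard potential theory, and we include a proof for convenience.

**Lemma 4.2.** *a) A closed set covered by countably many polar sets is polar. In particular, $\mathcal R(\mathbb R^d)$ is a Euclidean invariant Boolean algebra containing all closed convex sets.*

*b) If $u\in\mathsf H^{1/2}$, $G$ is open and $\operatorname{supp}u\setminus G$ is polar, then $u\in\mathsf H^{1/2}(G)$.*

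*Proof.* a) Suppose that $0\ne v\in\mathsf H^{-1/2}$ is supported in a union of polar sets $N_k$. By Baire's theorem, some open ball $B$ satisfies $\emptyset\neq B\cap\operatorname{supp}v\subset N_k$ for some $k$. Multiplying $v$ by a suitable test function in $B$ contradicts the polarity of $N_k$. The second statement follows from $\partial(A\cup B)\subset\partial A\cup\partial B$, and from the fact that the boundary of a convex set is locally contained in a Lipschitz graph.

b) We use the equivalent norm given by

$$\|u\|_2^2+\iint\frac{|u(\mathbf x)-u(\mathbf y)|^2}{|\mathbf x-\mathbf y|^{d+1}}\,d\mathbf x\,d\mathbf y .$$

After truncation and multiplication by smooth cutoffs, we may assume that $u$ is bounded with compact support. Let $N=\operatorname{supp}u\setminus G$, and let $\chi$ be a test function equal to $1$ near $N$. By polarity and the Hahn-Banach theorem, there are $f_n\in C_c^\infty(N^c)$ with $f_n\to\chi$ in $\mathsf H^{1/2}$.

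The functions $\chi_n=\min(|\chi-f_n|,1)$ equal $1$ near $N$ and tend to $0$ in $\mathsf H^{1/2}$. The products $\chi_nu$ are bounded in $\mathsf H^{1/2}$ and tend to $0$ in $L^2$, hence weakly in $\mathsf H^{1/2}$. Each $(1-\chi_n)u$ has compact support in $G$ and so lies in $\mathsf H^{1/2}(G)$. The same is then true of the weak limit $u$. ∎

**4.2 Existence.** That locality forces Lorentz symmetry on the spectrum goes back to Borchers and Buchholz [BB85]. For localization observables obeying a strong speed limit, Lorentz invariance of the spectrum as a set is shown in [LO26, Prop. 3.13]. The following condition is both necessary and sufficient.

**Theorem 4.3.** *For a positive energy representation $U$ of $\mathbb R^{d+1}$ on a separable Hilbert space, the following are equivalent.*

*a) There is a causal localization observable on $\mathcal R(\mathbb R^d)$.*

*b) There is a causal localization observable on some algebra $\mathcal A$ as in Definition 2.1.*

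*c) $U$ has no non-zero invariant vector and extends to a continuous unitary representation of the proper orthochronous Poincaré group.*

*Proof.* Clearly a) implies b). We show that b) and c) each imply

$(*)$ $U$ has no non-zero invariant vector, and $U\circ\Lambda\cong U$ for all proper orthochronous Lorentz transformations $\Lambda$.

For c) this is immediate, so assume b). By Lemma 2.2 and (A2), the modular group of $K(\mathbf y)$ acts on $U$ as the boosts in direction $\mathbf y$. Boosts generate the proper orthochronous Lorentz group, so $U\circ\Lambda\cong U$.

Let $\Pi$ project onto the vectors fixed by all spatial translations. If $\xi,\eta$ lie in subspaces $H(A)$ with $A$ bounded, then $\operatorname{Im}\langle\xi,U(0,\mathbf x)\eta\rangle=0$ for large $\mathbf x$. The mean ergodic theorem gives $\operatorname{Im}\langle\xi,\Pi\eta\rangle=0$. Such vectors are dense, so $\Pi=0$.

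It remains to derive a) and c) from $(*)$. Write $\mathcal H=\bigoplus_kL^2(\mu_k)$ with finite measures $\mu_1\gg\mu_2\gg\dots$ on $\overline{V^+}$. By uniqueness in spectral multiplicity theory, the class of each $\mu_k$ is Lorentz invariant. So $\mu_k$ is equivalent to $\int\Lambda_*\mu_k\,w(\Lambda)\,d\Lambda$, where $w>0$ is Haar integrable. This average is equivalent to a superposition of the invariant measures on the Lorentz orbits, and the orbit $\{0\}$ does not occur.

Cutting the mass range into countably many pieces, we find that $U$ is a direct sum of representations $e^{i(x_0\omega-\mathbf x\mathbf p)}$ on spaces of two types:

1. $L^2(d\rho(m)\,d\mathbf p/\omega)$ with $\omega=(m^2+|\mathbf p|^2)^{1/2}$, where $\rho$ is finite with compact support in $[0,\infty)$, and in $(0,\infty)$ if $d=1$.
2. $L^2(\mathbb R_\pm,dp/\omega)$ with $\omega=|p|$, for $d=1$.

Each carries the usual action of the Poincaré group, which proves c).

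For a), it suffices to treat each summand. In case 1, put

$$H(A)=\overline{\operatorname{span}}_{\mathbb R}\{v(m)(\hat f+i\omega\hat g):v\in L^2(\rho;\mathbb R),\ f,g\in C_c^\infty(A^\circ)\}. \tag{4.1}$$

In case 2, use the vectors $ip\hat f$ with $f\in C_c^\infty(A^\circ)$. These are the time zero subspaces of the free scalar field and the chiral current. Properties (L1) and (L3) are clear.

In case 1, the symplectic form is $\langle v_1,v_2\rangle\int(f_1g_2-g_1f_2)$, and for each $m$ the pair $(g,f)$ evolves as the Cauchy data $(u,\partial_0u)$ of a Klein-Gordon solution. In case 2, the form is a multiple of $\int f_1f_2'$, and $f$ is translated at unit speed. Finite propagation speed gives (L4).

For (L2), let $A=\bigcup_nA_n$ with all sets in $\mathcal R(\mathbb R^d)$, and let $f\in C_c^\infty(A^\circ)$ be supported in an open ball $B$. Put $G=B\cap\bigcup_nA_n^\circ$. Then $\operatorname{supp}f\setminus G\subset\bigcup_n\partial A_n$, so $f\in\mathsf H^{1/2}(G)$ by Lemma 4.2. By a partition of unity, each element of $C_c^\infty(G)$ is a finite sum of test functions in the sets $A_n^\circ$.

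For test functions supported in $B$, the generating vectors depend continuously on $f$ and $g$ in the norm of $\mathsf H^{1/2}$. For masses near zero, this uses that $|\mathbf p|^{-1}$ is locally integrable when $d\ge2$. Hence $H(A)\subset\bigvee_nH(A_n)$, and the reverse inclusion is trivial. ∎

**4.3 The domain of the BGL map.** A wedge is a Poincaré transform of $W(\mathbf e_1)$. For a positive energy representation $U$ of the proper Poincaré group, let $H_U(W)$ be the standard subspace whose modular data are the represented boosts and reflection of $W$ [BGL02]. The BGL map of [LO26, Def. 4.2] is

$$H_U(\mathcal O)=\bigvee_{C\subset\mathcal O}\ \bigcap_{W\supset C}H_U(W),$$

where $C$ runs over convex causally complete sets and $W$ over wedges.

Let $U$ have mass $m>0$ and spin zero. Writing $\psi=\hat f+i\omega\hat g$ identifies $\mathcal H$ with the pairs $(f,g)\in\mathsf H^{-1/2}\oplus\mathsf H^{1/2}$. We write $\operatorname{supp}\psi$ for the support of this pair, and $u_\psi$ for the Klein-Gordon solution with Cauchy data $(g,f)$. By the Bisognano-Wichmann theorem [BW76, BGL02],

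$$H_U(W)=\{\psi:u_\psi=0\text{ on the open wedge opposite to }W\}. \tag{4.2}$$

Define $H(A)$ for all Borel sets by (4.1) with $\rho=\delta_m$. For regular regions, the duality in part b) below is due to Araki [Ara64].

**Theorem 4.4.** *Let $U$ have mass $m>0$ and spin zero, and let $A\in\mathcal B(\mathbb R^d)$.*

*a) $H(A)\vee H(A^c)=\mathcal H$ if and only if $A\in\mathcal R(\mathbb R^d)$.*

*b) If $A\in\mathcal R(\mathbb R^d)$, then $H(A)=\{\psi:\operatorname{supp}\psi\subset\overline A\}=H(A^c)'$.*

*c) $H_U(\mathrm c(A))=H(A)$.*

*Thus $H_U\circ\mathrm c$ is a causal localization observable on $\mathcal R(\mathbb R^d)$ that preserves joins, meets and complements. Every Boolean algebra of Borel sets on which it is finitely additive is contained in $\mathcal R(\mathbb R^d)$.*

*Proof.* a) $H(A)'$ consists of the pairs vanishing on $A^\circ$. So $(H(A)\vee H(A^c))'$ consists of the pairs supported in $\partial A$, and it is zero exactly when $\partial A$ is polar.

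b) By Lemma 4.2, $\mathsf H^{1/2}(A^\circ)$ consists of all elements of $\mathsf H^{1/2}$ supported in $\overline A$. Applying this to $A^c$ and taking annihilators gives the same statement for $\mathsf H^{-1/2}(A^\circ)$.

c) For a closed ball $B\subset A^\circ$, the double cone $\mathrm c(B)$ is convex. By (4.2) and finite propagation speed, $H(B)\subset H_U(W)$ for all $W\supset\mathrm c(B)$. A partition of unity gives $H(A)\subset H_U(\mathrm c(A))$.

Conversely, let $C\subset\mathrm c(A)$ be convex, and let $\psi\in H_U(W)$ for all $W\supset C$. If $C$ is empty, then $\psi=0$, so assume that it is not. With $\mathbb B$ the open unit ball, the sets

$$S_\pm=\bigcup_{x\in C,\ \pm x_0\ge0}(\mathbf x+|x_0|\mathbb B)$$

are convex and contained in $A$. It suffices to show $\operatorname{supp}\psi\subset\overline{S_+}\cup\overline{S_-}$. Indeed, a convex set has the same interior as its closure, so b) and additivity then give $\psi\in H(\overline{S_+})\vee H(\overline{S_-})\subset H(A)$.

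Take a point outside $\overline{S_+}\cup\overline{S_-}$ and translate it to the origin. Then $|\mathbf x|\ge|x_0|+\varepsilon$ on $C$ for some $\varepsilon>0$. The convex sets $C\pm\overline{V^+}$ therefore have positive distance from $0$. Separating them from $0$ by hyperplanes gives $k_\pm\in\overline{V^+}$ whose Minkowski products satisfy $\pm k_\pm\cdot x\ge1$ on $C$.

The vectors $k_\pm$ are linearly independent, so they span a timelike plane. In this plane, the convex cone $\{k_+\cdot x>0>k_-\cdot x\}$ contains only spacelike vectors. The cone defined by the same inequalities in $\mathbb R^{d+1}$ therefore lies in the interior of a wedge $W_0$ with edge $\{k_+,k_-\}^\perp$.

Choose $x^*$ with $k_\pm\cdot x^*=\pm1$. Then $C\subset x^*+W_0$, and the opposite open wedge $x^*-W_0^\circ$ contains $0$. By (4.2), $u_\psi$ vanishes near $0$, as required. ∎

For example, the BGL map assigns the zero subspace both to $\mathbb Q^d$ and to its complement.

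**4.4 Higher spin.** The observables of Theorem 4.3 are built from the translations alone and need not come from the BGL map. For higher spin, even a restriction to boxes does not make that map additive. The mechanism is the one known for derivatives of the chiral current [Yng94, GLW98].

**Proposition 4.5.** *Let $d=3$, and let $U$ be irreducible with mass $m>0$ and integer spin $s\ge2$. Let $B=[-1,1]^3$, $B_+=B\cap\{x_1\ge0\}$ and $B_-=B\setminus B_+$. Then*

$$H_U(\mathrm c(B_+))\vee H_U(\mathrm c(B_-))\ne H_U(\mathrm c(B)).$$

*Proof.* Put $y_\pm=(1,\pm1,0,0)$, $p_\pm=p\cdot y_\pm$, $\partial_\pm=\partial_0\pm\partial_1$ and $x_\perp=(x_2,x_3)$. Let $\varphi_\pm(f)$ be the one-particle vectors of the free real symmetric tensor field of spin $s$, with all indices contracted with $y_\pm$. For $a,b\in\{+,-\}$, their scalar products are given on the mass shell by the kernels

$$N_{ab}=\sum_{0\le j\le s/2}c_j\,\Pi_{ab}^{s-2j}(\Pi_{aa}\Pi_{bb})^j,\qquad \Pi_{ab}=\frac{p_ap_b}{m^2}-y_a\cdot y_b,$$

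where $c_0=1$ and the other terms subtract traces. Thus $N_{--}$ is a multiple of $p_-^{2s}$, and $N_{-+}=R(p_+p_-)$ for a real polynomial with $R(0)=(-2)^s$. On the mass shell, $p_+p_-=m^2+|p_\perp|^2$.

Up to an irrelevant overall phase, $\varphi_\pm(f)\in H_U(W)$ if $\operatorname{supp}f\subset W$ [BW76]. By mollification, this extends to compactly supported real distributions whenever the vector has finite norm. If the support lies in $\Omega=\{|\mathbf x|-|x_0|>2\}$, then the vector lies in $H_U(\mathrm c(B))'$. Indeed, $\Omega$ is covered by open wedges opposite to wedges containing $\mathrm c(B)$.

Choose $g\in C_c^\infty(\mathbb R^2)$ with $g=e^{mx_2}$ for $|x_\perp|\le7$. Let

$$T=\partial_+^{s-1}\big(\delta(x_0)\delta(x_1)g(x_\perp)\big),\qquad \xi_\pm=\varphi_-(T-2T_{\pm2}+T_{\pm4}),$$

where $T_k$ is the translate of $T$ by $ky_+$. The invariant measure is $dp_+dp_\perp/p_+$, so

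$$\|\xi_\pm\|^2=\mathrm{const}\int_0^\infty\frac{|1-e^{2ip_+}|^4}{p_+^3}\,dp_+\int(m^2+|p_\perp|^2)^{2s}|\hat g|^2\,dp_\perp<\infty .$$

Hence $\xi_\pm\in H_U(W(\pm\mathbf e_1))\subset H_U(\mathrm c(B_\mp))'$.

Modulo the range of $\Box+m^2$, which $\varphi_-$ annihilates,

$$\partial_-T\equiv\partial_+^{s-2}\big(\delta(x_0)\delta(x_1)(\nabla_\perp^2-m^2)g\big),$$

and the right side is supported in $|x_\perp|\ge7$. For $k\in\{\pm2,\pm4\}$, integrate this identity along the segment from $ky_+$ to $ky_+-ky_-=(0,2k,0,0)$. This shows that $T_k$ is equivalent to a distribution with compact support in $\Omega$. Thus $\xi_+-\xi_-\in H_U(\mathrm c(B))'$, and therefore

$$\xi_+\in H_U(\mathrm c(B_+))'\cap H_U(\mathrm c(B_-))'.$$

For $f$ supported near $0$, we have $\varphi_+(f)\in H_U(\mathrm c(B))$. The terms $T_2,T_4$ do not contribute to $\operatorname{Im}\langle\xi_+,\varphi_+(f)\rangle$, which is therefore a non-zero multiple of

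$$\int f\;R(m^2-\nabla_\perp^2)\,\partial_+^{s-1}u .$$

Here $u$ is the Klein-Gordon solution with Cauchy data $(0,\delta(x_1)g)$. Near the origin,

$$u=\tfrac14\big(\operatorname{sgn}(x_0+x_1)+\operatorname{sgn}(x_0-x_1)\big)e^{mx_2}.$$

So $f$ is integrated against a non-zero multiple of $\delta^{(s-2)}(x_0+x_1)e^{mx_2}$. This shows $\xi_+\notin H_U(\mathrm c(B))'$. ∎

## 5 Exact and approximate probabilities

**5.1 Additive functions.** Theorem 5.3 of [LO26] leaves room for finitely additive probability measures on $\mathcal P_{\mathbb R}(\mathcal H)$, and for $\sigma$-additive ones when $\mathcal H$ is not separable. Neither exists. We combine the device of adjoining isotropic subspaces, used there for symplectic planes, with an Eilenberg swindle.

**Theorem 5.1.** *Let $\mathcal H$ be any infinite-dimensional complex Hilbert space, and $\mu$ a map from $\mathcal P_{\mathbb R}(\mathcal H)$ to an abelian group. If $\mu(H\vee K)=\mu(H)+\mu(K)$ for all distinct separated $H,K$, then $\mu=0$.*

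*Proof.* *Step 1: $\mu$ vanishes on isotropic subspaces $Y\subset Y'$.* If $Y$ is properly contained in an isotropic $\tilde Y$, then $\mu(\tilde Y)=\mu(Y)+\mu(\tilde Y)$. Otherwise $\dim Y\ge2$, and $Y$ is the join of two distinct proper subspaces, to which the first case applies. It follows that additivity holds for all separated pairs, distinct or not.

*Step 2: invariance.* Let $\mathcal H_1,\mathcal H_2,\mathcal H_3$ be mutually orthogonal closed complex subspaces. Let $u:\mathcal H_1\to\mathcal H_2$ be unitary and $j:\mathcal H_1\to\mathcal H_3$ antiunitary. We claim that $\mu(H)=\mu(uH)$ for every closed real $H\subset\mathcal H_1$. Consider the closed real subspaces

$$T=(1+u+j)H,\qquad Y_1=(u+j)H,\qquad Y_2=(1+j)H .$$

As $j$ reverses the symplectic form, $Y_1$ is isotropic and separated from both $H$ and $T$. Moreover $H\vee Y_1=T\vee Y_1$, so $\mu(H)=\mu(T)$. Using $Y_2$ in the same way gives $\mu(uH)=\mu(T)$.

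*Step 3: $\mu(H)=0$ if the complex orthogonal complement of $H$ has dimension $\dim\mathcal H$.* In that complement, choose a complex orthogonal sum $S$ of countably infinitely many unitary copies of $H$. We can do so while leaving a complement of dimension $\dim\mathcal H$. The spaces $S$ and $H\oplus S$ are unitarily equivalent, and there is room to compare both with a further copy of $S$ by Step 2. Hence $\mu(S)=\mu(H\oplus S)=\mu(H)+\mu(S)$.

*Step 4: general $H$.* By Step 3, we may assume $\dim_{\mathbb R}H=\dim\mathcal H$. The operator $D=E_Hi|_H$ is skew-adjoint on the real Hilbert space $H$. Real orthogonal $D$-invariant subspaces of $H$ are also complex orthogonal. By Step 3, it therefore suffices to split $H$ into two such subspaces, each of dimension $\dim\mathcal H$.

If $H$ is not separable, decompose it into separable invariant subspaces and divide these into two families of equal cardinality.

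If $H$ is separable, note that every closed invariant subspace of dimension greater than two splits non-trivially. One takes a spectral subspace of $D^2$, or $\operatorname{span}\{h,Dh\}$ if $D^2$ is scalar there. Repeating this gives infinitely many orthogonal non-zero invariant subspaces. The join of every second one, together with its orthogonal complement in $H$, is the required splitting. ∎

**5.2 The optimal cluster theorem.** For $a>0$, let

$$L(a)=\inf\Big\{\sup_{x\in\mathbb R,\ |x|\ge a}|\operatorname{sgn}x-g(x)|:g\text{ entire of exponential type}\le1\Big\}.$$

We use the following results of Eremenko and Yuditskii [EY07, Thms. 2, 3]. The infimum is attained by an odd real entire function, $0<L(a)<1$, and

$$\lim_{a\to\infty}\sqrt a\,e^aL(a)=\sqrt{2/\pi}. \tag{5.1}$$

They also express $L(a)$ exactly through a conformal map.

Given $m,\delta>0$, put

$$\kappa=\frac{1+L(m\delta)}{1-L(m\delta)},\qquad\alpha_n=\frac n{1+(n-1)\kappa},\qquad\beta_n=\frac n{1+(n-1)\kappa^{-1}},$$

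and denote the limits by $\alpha_\infty=\kappa^{-1}$ and $\beta_\infty=\kappa$.

Approximating a step function of the energy is a familiar route to clustering, see for example [HK06]. Here the best approximation yields the exact constants.

**Theorem 5.2.** *Let $V(t)=e^{itQ}$ with $Q\ge m>0$, let $\delta>0$ and $2\le n\le\infty$. Let $(E_k)$ be a sequence of $n$ real projections with $E_j\le V(t)E_k'V(t)^*$ for $j\ne k$ and $|t|\le\delta$.*

*a) As operators on the real Hilbert space $\mathcal H$,*

$$\alpha_n\bigvee_kE_k\le\sum_kE_k\le\beta_n\bigvee_kE_k .$$

*b) In particular, $\|E_1E_2\|\le L(m\delta)$ and $\|E_1+E_2-E_1\vee E_2\|\le L(m\delta)$.*

*c) All these constants are optimal, for every $m$, $\delta$ and $n$.*

*Proof.* Write $L=L(m\delta)$ and $H_k=E_k\mathcal H$.

a) Rescaling the extremal function gives an odd real entire $g$ of type at most $\delta$ with $|1-g|\le L$ on $[m,\infty)$. The quadratic form $q(h)=\langle h,g(Q)h\rangle$ satisfies

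$$(1-L)\|h\|^2\le q(h)\le(1+L)\|h\|^2. \tag{5.2}$$

Let $h_k\in H_k$. For $j\ne k$ and $|t|\le\delta$,

$$\operatorname{Re}\langle h_j,\sin(tQ)h_k\rangle=\tfrac12\operatorname{Im}\langle h_j,(V(t)-V(-t))h_k\rangle=0 .$$

Lemma B.1 a), applied to the real part of the spectral measure of $Q$ between $h_j$ and $h_k$, gives $\operatorname{Re}\langle h_j,g(Q)h_k\rangle=0$. So the spaces $H_k$ are mutually orthogonal for $q$.

For finite $n$ and $h=\sum_kh_k$, we therefore have

$$n\sum_k\|h_k\|^2=\|h\|^2+\sum_{j<k}\|h_j-h_k\|^2,\qquad\sum_{j<k}q(h_j-h_k)=(n-1)\,q(h).$$

By the second identity and (5.2), the sum $\sum_{j<k}\|h_j-h_k\|^2$ lies between $(n-1)\kappa^{-1}\|h\|^2$ and $(n-1)\kappa\|h\|^2$. The first identity then gives

$$\alpha_n\sum_k\|h_k\|^2\le\Big\|\sum_kh_k\Big\|^2\le\beta_n\sum_k\|h_k\|^2. \tag{5.3}$$

Since $\alpha_\infty\le\alpha_n$ and $\beta_n\le\beta_\infty$, this extends to $n=\infty$.

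Thus the summation map $T:\bigoplus_kH_k\to\mathcal H$ satisfies $\alpha_n\le T^*T\le\beta_n$ and has closed range $\bigvee_kH_k$. As $TT^*=\sum_kE_k$, the claim follows by polar decomposition.

b) We have $\alpha_2=1-L$ and $\beta_2=1+L$, which gives the second bound. For unit vectors, (5.3) reads $|\operatorname{Re}\langle h_1,h_2\rangle|\le L$, which gives the first.

c) By Lemma B.1 b), there are real measures $\nu=\nu_+-\nu_-$ on $[m,\infty)$ that annihilate $\sin t\omega$ for $|t|\le\delta$, and whose Jordan parts have masses $r_\pm$ with $r_+/r_-$ arbitrarily close to $\kappa$. Let $1_\pm$ be the indicator functions of a Hahn decomposition.

On $L^2(|\nu|)\otimes\mathbb C^n$, with $n$ finite, let $Q$ be multiplication by $\omega$. Let $P$ project $\mathbb C^n$ onto $\mathbb C(1,\dots,1)$, and put

$$h_k=1_+\otimes Pe_k+1_-\otimes(1-P)e_k .$$

For $j\ne k$, the product $\langle h_j,V(t)h_k\rangle=\frac1n\int e^{it\omega}d\nu$ is real when $|t|\le\delta$. So the spaces $\mathbb Rh_k$ satisfy the hypothesis, and

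$$\frac{\|\sum_kh_k\|^2}{\sum_k\|h_k\|^2}=\frac{n\,r_+}{r_++(n-1)r_-}.$$

This approaches $\beta_n$. Replacing $\nu$ by $-\nu$ gives $\alpha_n$, and the case $n=2$ gives the constants in b). For $n=\infty$, add zero subspaces and let the finite $n$ tend to infinity. ∎

Part c) and [LO26, Thm. 5.6] imply $L(a)\le e^{-a}$ for all $a>0$. By (5.1), the ratio of the new bound to the old one tends to zero as $a\to\infty$.

**Corollary 5.3.** *Let $H$ be a causal localization observable on $\mathcal A$, with $P_0\ge m>0$. For a unit vector $\psi$, put $\mu_\psi(A)=\|E_{H(A)}\psi\|^2$. If countably many regions $A_k\in\mathcal A$ have mutual distances at least $\delta>0$ and union $A\in\mathcal A$, then*

$$\Big|\mu_\psi(A)-\sum_k\mu_\psi(A_k)\Big|\le\frac{2L(m\delta)}{1-L(m\delta)}\;\mu_\psi(A).$$

*For two regions, the factor on the right can be replaced by $L(m\delta)$.*

*Proof.* By (L4), Theorem 5.2 applies to the projections $E_{H(A_k)}$. By (L2), their join is $E_{H(A)}$. Evaluate in $\psi$ and use $1-\kappa^{-1}\le\kappa-1$. ∎

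The examples in Theorem 5.2 c) are not derived from a localization observable, but the scalar particle comes close to them. Let $d=1$, $A=[0,\infty)$ and $B=(-\infty,-\delta]$. The function $f(x)=x^{-1/2}e^{-mx}1_{x>0}$ has Fourier transform proportional to $(m+ip)^{-1/2}$. By Theorem 4.4 b), $f$ and $f(-\delta-\cdot)$ define vectors in $H(A)$ and $H(B)$. With $K_0$ the modified Bessel function, their normalized scalar product gives

$$\|E_{H(A)}E_{H(B)}\|\ge\frac m\pi\int\frac{e^{-ip\delta}\,dp}{(m+ip)\,\omega}=\frac2\pi\int_0^\infty e^{-r}K_0(m\delta+r)\,dr\sim\frac12L(m\delta)$$

as $m\delta\to\infty$. For $d>1$, the same lower bound follows by multiplying with a transverse profile whose Fourier transform concentrates at $0$. So $(m\delta)^{-1/2}e^{-m\delta}$ is the true rate for a scalar particle in every dimension.

## A Standard subspaces

A closed real subspace $K$ is *cyclic* if $K+iK$ is dense. It is *standard* if in addition $K\cap iK=0$, or equivalently if $K'$ is cyclic too. The polar decomposition $J\Delta^{1/2}$ of the map $h+ik\mapsto h-ik$ on $K+iK$ then defines its modular data. We use three known facts. For the first two, see [Bor92, Lon08].

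**(A1)** $K=\ker(J\Delta^{1/2}-1)$ and $K'=\ker(J\Delta^{-1/2}-1)$. The conjugation $J$ commutes with $\Delta^{it}$.

**(A2)** (Borchers' theorem.) Let $V(s)=e^{isP}$ with $\pm P\ge0$ and $V(s)K\subset K$ for $s\ge0$. Then

$$\Delta^{it}V(s)\Delta^{-it}=V(e^{\mp2\pi t}s),\qquad JV(s)J=V(-s).$$

Moreover, any unitary mapping $K$ onto itself commutes with $\Delta$ and $J$.

**(A3)** Let $U$ be a positive energy representation. A closed complex subspace that is mapped into itself by $U(x)$, for all $x$ in a non-empty open set, is invariant under $U$.

To see (A3), take $\xi$ in the subspace and $\eta$ orthogonal to it. Then $\langle\eta,U(x)\xi\rangle$ is the continuous boundary value of a function analytic in the forward tube. It vanishes on an open set, and hence everywhere.

## B Measures annihilating low frequencies

Fix $m,\delta>0$. Let $\mathcal N$ be the set of real Borel measures $\nu$ on $[m,\infty)$ of total variation at most one such that $\int\sin(t\omega)\,d\nu(\omega)=0$ for $0\le t\le\delta$.

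**Lemma B.1.** *a) Let $g$ be an odd real entire function of exponential type at most $\delta$ that is bounded on $\mathbb R$. Then $\int g\,d\nu=0$ for all $\nu\in\mathcal N$.*

*b) $\sup_{\nu\in\mathcal N}\nu([m,\infty))=L(m\delta)$.*

*Proof.* a) For $0<\varepsilon<1$, the function

$$g((1-\varepsilon)\omega)\,\frac{\sin(\varepsilon\delta\omega)}{\varepsilon\delta\omega}$$

is odd, square integrable and of type at most $\delta$. By the Paley-Wiener theorem, it equals $\int_0^\delta h(t)\sin(t\omega)\,dt$ with $h\in L^2$. Its $\nu$-integral therefore vanishes. Let $\varepsilon\to0$ and use dominated convergence.

b) Call the supremum $\lambda$. Applying a) to the rescaled extremal function $g$ gives $\nu([m,\infty))=\int(1-g)\,d\nu\le L(m\delta)$.

For the converse, let $0<\varepsilon\le1$. Consider the Banach space of real continuous functions $u$ on $[m,\infty)$ with $u(\omega)=o(\omega)$, normed by $\sup|u(\omega)|/(1+\varepsilon\omega)$. Its functionals of norm at most one are the measures with $\int(1+\varepsilon\omega)\,d|\nu|\le1$. By the Hahn-Banach theorem, the distance of $1$ from the span of $\{\sin t\omega:0\le t\le\delta\}$ is at most $\lambda$. So this span contains a function $g_\varepsilon$ with

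$$|1-g_\varepsilon(\omega)|\le(\lambda+\varepsilon)(1+\varepsilon\omega),\qquad\omega\ge m. \tag{B.1}$$

The even entire functions $G_\varepsilon(z)=g_\varepsilon(z)/z$ are bounded on $\mathbb R\setminus(-m,m)$, uniformly in $\varepsilon$. With $s_\varepsilon=\sup_{\mathbb R}|G_\varepsilon|$, the Phragmén-Lindelöf principle gives $|G_\varepsilon(z)|\le s_\varepsilon e^{\delta|\operatorname{Im}z|}$.

If $s_\varepsilon$ were unbounded, a subsequence of $G_\varepsilon/s_\varepsilon$ would converge locally uniformly to an entire function that vanishes on $[m,\infty)$ and has maximum modulus one on $[-m,m]$. This is impossible.

So $s_\varepsilon$ is bounded, and along a sequence $\varepsilon\to0$ the functions $g_\varepsilon$ converge to an odd entire function $g$ of type at most $\delta$. By (B.1), $|1-g|\le\lambda$ on $[m,\infty)$. Hence $L(m\delta)\le\lambda$. ∎
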